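\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Nested Semi-Modular Inference: a characterisation of the coherent belief updates in multi-modular models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cut models and several forms of Semi-Modular Inference (SMI) are known to be coherent: the posterior does not depend on how the data are batched or ordered.

We prove a converse, for any number of modules sharing parameters in any pattern. On finite parameter spaces, a belief update satisfies coherence, monotonicity and two invariance axioms if and only if it is \emph{nested SMI}. Such an update arranges the parameters in a chain of levels and tempers the marginal likelihood passed from each level to the one below. The chain is a conclusion of the theorem. No ordering, functional form or continuity is assumed, and no axiom can be dropped. The characterisation extends to standard Borel spaces for updates that are limits of their discretisations.

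We deduce exactly which collections of cuts are coherent. In the two-module model, tempering the marginal likelihood is the only way to interpolate between Cut and Bayes within the axioms without adding a parameter.
\end{abstract}

\section{Introduction}

A multi-modular model links several data sets through shared parameters. The smallest example has a trusted module, with data $Z$ and parameter $\varphi$, and a suspect module, with data $Y$ and parameters $(\varphi,\theta)$. Under Bayes' rule, errors in the second module contaminate inference for $\varphi$ \citep{Liu2009}. The Cut model blocks this feedback \citep{Plummer2015}, and Semi-Modular Inference reduces it by an adjustable amount \citep{Carmona2020}.

A departure from Bayes' rule needs a justification. The main theorem of \citet{Carmona2020} supplies one: in the two-module model, the Cut and SMI updates are coherent in the sense of \citet{Bissiri2016}. Later work gave a general sufficient condition and further coherent families \citep{Nicholls2022,Carmona2022}. These results certify an update once it has been proposed. They do not say which other updates are possible, or which cuts can be combined in a larger model.

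We answer both questions. Coherence is supplemented by three requirements that hold for Bayes, power posteriors, Cut models and SMI. A value that fits the data best should not lose probability. Values about which the data are silent may be pooled. An independent, irrelevant parameter should make no difference. We show that these requirements force a hierarchy on the parameters, and leave only one learning rate per module and one influence parameter between consecutive levels.

Section~\ref{sec:background} reviews earlier work and Section~\ref{sec:nested} defines nested SMI. The characterisation is stated in Section~\ref{sec:analysis}. In Section~\ref{sec:examples} we recover the theorem of \citet{Carmona2020}, show that its auxiliary parameter cannot be discarded, and check that the axioms are independent. The proofs are in the supplement.

\section{Background methods}\label{sec:background}

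\subsection{Cut models and Semi-Modular Inference}

Write $p(Y\mid\varphi)=\int p(Y\mid\varphi,\theta)\,\pi(d\theta\mid\varphi)$. The Cut posterior is $\pi(\varphi\mid Z)\,\pi(\theta\mid Y,\varphi)$. The $\eta$-SMI posterior of \citet{Carmona2020} introduces a copy $\tilde\theta$ of $\theta$, conditionally independent of $\theta$ given $\varphi$ in the prior:
\begin{equation}\label{eq:eta}
p_\eta(\varphi,\tilde\theta,\theta)\propto \pi(\varphi,\tilde\theta)\,p(Z\mid\varphi)\,p(Y\mid\varphi,\tilde\theta)^\eta\,\pi(\theta\mid Y,\varphi).
\end{equation}
The $\gamma$-SMI posterior of \citet{Nicholls2022} tempers after integrating:
\begin{equation}\label{eq:gamma}
p_\gamma(\varphi,\theta)\propto \pi(\varphi)\,p(Z\mid\varphi)\,p(Y\mid\varphi)^\gamma\,\pi(\theta\mid Y,\varphi).
\end{equation}
Both give Cut at $0$ and Bayes at $1$. Models with several cuts are treated by \citet{Carmona2022} and \citet{LiuGoudie2022}, and cuts with general losses by \citet{Frazier2022}.

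\subsection{Coherent belief updates}

\citet{Bissiri2016} derive the update $\pi\mapsto\pi e^{-w\ell}$, up to normalisation, from coherence and some further assumptions. One of these is that updating commutes with restricting the parameter to a subset. The Cut update does not have this property, which is why its loss has to depend on the prior.

The closest work to ours is \citet{Nicholls2022}. They call a prior-dependent loss \emph{prequentially additive} if the losses of successive batches, each evaluated at the current belief, sum to the loss of the pooled data. They show that the Gibbs posterior of such a loss is coherent and valid, and verify the condition for three families of SMI updates. Their theorem starts from a given loss. Ours starts from an unknown update and determines the loss.

\subsection{Nested tempering}

The recursion used below is not new. For a single loss and positive exponents it is the multiscale Gibbs distribution of \citet{Asadi2020}, and it gives the posterior of \citet{Rosa2026}. It also has the form of the nested logit model \citep{McFadden1978}. With zero exponents it gives the sequential Gibbs posterior of \citet{Winter2023}. In those works the hierarchy is an input. \citet{Kovach2021} derive nested logit from axioms on choice from menus, a different primitive from ours. Our contribution is the proof that a modular belief update must have this form.

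\section{Nested Semi-Modular Inference}\label{sec:nested}

The parameter $x=(x_i)_{i\in V}$ consists of finitely many \emph{blocks}, and $x_P=(x_i)_{i\in P}$. Module $k\in\{1,\dots,K\}$ has a nonempty \emph{scope} $S_k\subseteq V$, the blocks to which its update may refer. Its data enter through a loss $\ell_k(x_{S_k})$, usually a negative log-likelihood. Auxiliary parameters count as blocks, and one data set may supply the losses of several modules.

\subsection{Nested SMI distributions}

Choose a chain
\[
\emptyset=P_0\subsetneq P_1\subsetneq\dots\subsetneq P_J=V .
\]
We call $P_1,\dots,P_{J-1}$ its \emph{interfaces}. Give interface $P_j$ an \emph{influence parameter} $\gamma_j\in[0,1]$, and give module $k$ a \emph{learning rate} $w_k\ge0$. The chain is \emph{admissible} if each scope $S_k$ with $w_k>0$ contains, or is contained in, each interface.

The \emph{level} of module $k$ is the least $j$ with $S_k\subseteq P_j$. Let $\lambda_j$ be the sum of $w_k\ell_k$ over the modules of level $j$. For a prior $\pi$, define messages from the top down by
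\begin{equation}\label{eq:messages}
m_J=e^{-\lambda_J},\qquad M_j=\E_\pi[m_{j+1}\mid x_{P_j}]\quad(0\le j<J),\qquad m_j=e^{-\lambda_j}M_j^{\gamma_j}\quad(1\le j<J).
\end{equation}
The \textbf{nested SMI posterior} $\Psi(\pi,\ell)$, where $\ell=(\ell_1,\dots,\ell_K)$, has density
\begin{equation}\label{eq:psi}
\frac{d\Psi(\pi,\ell)}{d\pi}=\prod_{j=1}^J\frac{m_j}{M_{j-1}}
=\frac1{M_0}\,e^{-\sum_k w_k\ell_k}\prod_{j=1}^{J-1}M_j^{\gamma_j-1}.
\end{equation}
Thus the conditional law of $x_{P_j}$ given $x_{P_{j-1}}$ is reweighted by $m_j/M_{j-1}$. An interface with $\gamma_j=0$ is a cut, and one with $\gamma_j=1$ can be deleted. The update for module $k$ alone is obtained by setting the other losses to zero.

\section{Analysis with Nested Semi-Modular Inference}\label{sec:analysis}

\subsection{Axioms for a modular update}

Fix $V$ and the scopes. An \emph{update scheme} assigns a belief $\psi_k(\pi,\ell)$ to each module $k$, each choice of finite value sets for the blocks, each belief $\pi$, and each real loss $\ell(x_{S_k})$. Points of prior probability zero are ignored, and $\psi_k(\pi,\ell)$ has the same support as $\pi$. Write $r_k(\pi,\ell)=\psi_k(\pi,\ell)/\pi$.

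\begin{description}
\item[A1. Coherence.] For all modules $k$ and $h$,
\[
\psi_k(\psi_k(\pi,\ell),\ell')=\psi_k(\pi,\ell+\ell'),\qquad
\psi_h(\psi_k(\pi,\ell),\ell')=\psi_k(\psi_h(\pi,\ell'),\ell).
\]
\item[A2. Monotonicity.] If $\ell\ge0$ and $\ell(x)=0$, then $r_k(\pi,\ell)(x)\ge1$.
\item[A3. Pooling.] Let $\tau$ replace one block $x_i$ by a function of $x_i$, and let $\ell=\ell'\circ\tau$. Suppose that $i\notin S_k$, or that $\ell$ vanishes wherever $x_i$ is one of the values merged by $\tau$. Then $r_k(\pi,\ell)=r_k(\tau\pi,\ell')\circ\tau$, where $\tau\pi$ is the image of $\pi$.
\item[A4. Irrelevant parameters.] Enlarge each block $x_i$ to $(x_i,z_i)$, where $z$ has any joint law $\rho$, is independent of $x$, and does not enter the loss. Then $\psi_k(\pi\otimes\rho,\ell)=\psi_k(\pi,\ell)\otimes\rho$.
\end{description}

Axiom A1 is the coherence within and between modules of \citet{Carmona2020}. Axiom A2 weakens the requirement of \citet{Bissiri2016} that a larger loss gives a smaller posterior probability. Axiom A3 includes invariance under relabelling. Axioms A3 and A4 are blockwise relatives of the invariance of \citet{Chentsov1982} and the system independence of \citet{Shore1980}. None of the four orders the blocks or marks a module as trusted.

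\subsection{Characterisation of coherent updates}

\begin{theorem}\label{thm:main}
Let $V$ and $S_1,\dots,S_K$ be arbitrary.
\begin{enumerate}
\item[(a)] Nested SMI is coherent on standard Borel spaces, for every prior. That is,
\[
\Psi(\Psi(\pi,\ell),\ell')=\Psi(\pi,\ell+\ell')
\]
whenever the messages for $(\pi,\ell)$ and $(\pi,\ell+\ell')$ are almost surely finite and positive.
\item[(b)] An update scheme satisfies A1--A4 if and only if it is nested SMI for some admissible chain, influence parameters $\gamma_j\in[0,1]$ and learning rates $w_k\ge0$.
\end{enumerate}
\end{theorem}

In (b), one chain and one set of constants serve for all value sets, priors and losses. In particular, an influence parameter belongs to an interface: all feedback crossing that interface is tempered by the same amount, whichever module it comes from.

By \eqref{eq:psi}, the updates in Theorem~\ref{thm:main} are the Gibbs posteriors for the losses
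\[
\sum_k w_k\ell_k+\sum_{j=1}^{J-1}(1-\gamma_j)\log M_j .
\]
These are prequentially additive by \eqref{eq:multiply} below. The term $\log p(Y\mid\varphi)$ in the Cut loss of \citet{Carmona2020} is the case $J=2$, $\gamma_1=0$.

\subsection{Combining cuts}

Say that module $k$ is \emph{cut at} $C_k\subsetneq S_k$ if its update keeps the marginal law of $x_{C_k}$ and applies Bayes' rule conditionally on $x_{C_k}$. The case $C_k=\emptyset$ is ordinary Bayes. The next result involves only coherence.

\begin{corollary}\label{cor:cuts}
Suppose each module $k$ is cut at $C_k$. The scheme satisfies A1 if and only if, for every pair of modules $k,h$,
\[
C_k=C_h,\qquad\text{or}\qquad S_k\subseteq C_h,\qquad\text{or}\qquad S_h\subseteq C_k .
\]
\end{corollary}

For example, on the scope $\{\varphi,\theta\}$ one cannot coherently shield $\varphi$ from one data set and $\theta$ from another. Nor can one cut $Y$ at $\varphi$ while using Bayes' rule for trusted data that involve $\theta$.

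\subsection{Continuous parameters}

Let the blocks take values in standard Borel spaces and let $\ell$ be a bounded loss for module $k$. Take an increasing sequence of finite partitions of each block, generating its Borel sets. Let $\pi_n$ be the law of the cells at stage $n$, and let $\ell_n$ be the conditional expectation of $\ell$ given the stage-$n$ cells of the blocks in $S_k$. Call $\psi$ \emph{consistent under discretisation} if, for each $k,\pi,\ell$, there is such a sequence with $\psi_k(\pi_n,\ell_n)(C)\to\psi_k(\pi,\ell)(C)$ for every product $C$ of cells from a fixed stage.

\begin{corollary}\label{cor:borel}
A scheme for bounded losses on standard Borel spaces is nested SMI for an admissible chain if and only if it satisfies A1--A4 on finite spaces and is consistent under discretisation.
\end{corollary}

\section{Examples}\label{sec:examples}

\subsection{The two-module model}

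\paragraph{Recovering $\eta$-SMI.} Take blocks $\varphi,\tilde\theta,\theta$ and the single interface $P_1=\{\varphi,\tilde\theta\}$, with $\gamma_1=0$. Use three modules:
\begin{center}
\begin{tabular}{lll}
loss & scope & learning rate\\ \hline
$-\log p(Z\mid\varphi)$ & $\{\varphi\}$ & $1$\\
$-\log p(Y\mid\varphi,\tilde\theta)$ & $\{\varphi,\tilde\theta\}$ & $\eta$\\
$-\log p(Y\mid\varphi,\theta)$ & $\{\varphi,\tilde\theta,\theta\}$ & $1$
\end{tabular}
\end{center}
If $\theta$ and $\tilde\theta$ are conditionally independent given $\varphi$, then $M_1=p(Y\mid\varphi)$ and \eqref{eq:psi} is \eqref{eq:eta}. So Theorem~\ref{thm:main}(a) contains the coherence theorem of \citet{Carmona2020}.

\paragraph{Uniqueness of $\gamma$-SMI.} Now take only the blocks $\varphi$ and $\theta$, with scopes $\{\varphi\}$ for $Z$ and $\{\varphi,\theta\}$ for $Y$. Suppose that $Z$ updates $\varphi$ by Bayes' rule, and that $Y$ updates $\theta$ given $\varphi$ by Bayes' rule. The only admissible interface is $\{\varphi\}$, and both learning rates equal $1$. By Theorem~\ref{thm:main}(b), \emph{the updates \eqref{eq:gamma} with $\gamma\in[0,1]$ are the only such schemes satisfying A1--A4}.

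\paragraph{The auxiliary parameter is needed.} Suppose $\tilde\theta$ is integrated out of \eqref{eq:eta} after each batch, and a new copy of $\theta$ is made for the next. The resulting update for $Y$ has density
\begin{equation}\label{eq:marginal}
\frac{e^{-\ell}}{\E[e^{-\ell}\mid\varphi]}\cdot\frac{\E[e^{-\eta\ell}\mid\varphi]}{\E[e^{-\eta\ell}]} .
\end{equation}
It is incoherent for every $0<\eta<1$. Let $\varphi\in\{0,1\}$, and take two observations whose likelihoods equal $1$ when $\varphi=0$. Given $\varphi=1$, let $\theta$ be uniform on two values, with likelihoods $(a,1)$ and $(1,a)$, where $a\ne1$. A joint update multiplies the odds on $\varphi=1$ by $a^\eta$. Two successive updates multiply them by
\[
\frac{a^\eta+1}{2}\cdot\frac{a+a^\eta}{a+1}
=a^\eta\left(1-\frac{(a^\eta-1)(a^{1-\eta}-1)}{2(a+1)}\right)\ne a^\eta .
\]
This does not conflict with \citet{Carmona2020}, whose proof carries $\tilde\theta$ from one batch to the next.

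\subsection{Several suspect modules}

Let $Y_j$ depend on $(\varphi,\theta_j)$ for $j=1,\dots,n$, with the $\theta_j$ conditionally independent given $\varphi$. Suppose we want $Y_j$ to have influence $a_j$ on $\varphi$, where $1\ge a_1\ge\dots\ge a_n>0$. Put $P_j=\{\varphi,\theta_1,\dots,\theta_{j-1}\}$, give $Y_j$ the scope $P_{j+1}$ and learning rate $1$, and set $\gamma_j=a_j/a_{j-1}$ with $a_0=1$. Then \eqref{eq:psi} is proportional to
\[
\pi(\varphi)\,p(Z\mid\varphi)\prod_{j=1}^n p(Y_j\mid\varphi)^{a_j}\,\pi(\theta_j\mid Y_j,\varphi).
\]
So modules with separate nuisance parameters can have different influences. By Theorem~\ref{thm:main}(b), two modules with the same scope and positive learning rates cannot.

\subsection{No axiom can be dropped}

Take one module with scope $\{\varphi,\theta\}$. Each update below violates the named axiom and satisfies the other three.

\begin{description}
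\item[A1.] Use \eqref{eq:marginal} with $0<\eta<1$. Axiom A2 holds because $e^{-\ell}\le e^{-\eta\ell}\le1$ when $\ell\ge0$. Axioms A3 and A4 follow as in Section~\ref{sec:suff}.
\item[A2.] Use \eqref{eq:psi} with interface $\{\varphi\}$, $w=1$ and $\gamma_1=2$. Put a positive loss on one point whose value of $\varphi$ has small prior probability. Another point with that value of $\varphi$ has density $M_1/M_0<1$. The proofs of A1, A3 and A4 do not use $\gamma_1\le1$.
\item[A3.] Join two support points if they share a value of $\varphi$ or of $\theta$. Apply Bayes' rule inside each connected component, keeping the component masses fixed. Axioms A1 and A2 are immediate, and A4 holds because the components for $\pi\otimes\rho$ are products of components. On the support $\{(0,0),(0,2),(1,1)\}$, a loss at $(0,0)$ does not affect $(1,1)$. It does once the $\theta$-values $1$ and $2$ are pooled.
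\item[A4.] Keep the marginal of $\varphi$, and reweight $\pi(\theta\mid\varphi)$ by $e^{-\pi(\varphi)\ell}$. Axioms A1--A3 are immediate. Appending a fair coin to $\varphi$ halves the learning rate.
\end{description}

\section{Discussion}

Theorem~\ref{thm:main} turns the coherence of Cut models and SMI into a necessary and sufficient condition. An analyst who accepts A1--A4 has to choose the blocks, including any auxiliary ones, a hierarchy, and finitely many constants. Everything else is then determined.

The result has limits. It concerns schemes defined for all priors and all losses, and a scheme designed for a narrower class of models need not be covered. On continuous spaces the converse assumes consistency under discretisation, and we do not know whether this assumption is redundant. The axioms also leave the values of the $\gamma_j$ open, so these must be chosen by an external criterion such as predictive accuracy.

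\appendix
\section*{Supplementary material}

Section~\ref{sec:suff} proves Theorem~\ref{thm:main}(a) and the ``if'' part of (b). Section~\ref{sec:one} proves the converse for one module, and Section~\ref{sec:many} for several. Section~\ref{sec:cors} proves the corollaries.

\section{Nested SMI satisfies the axioms}\label{sec:suff}

\paragraph{Coherence.} Let $\pi'=\Psi(\pi,\ell)$. Write $(m,M)$, $(m',M')$ and $(m'',M'')$ for the messages of $(\pi,\ell)$, $(\pi',\ell')$ and $(\pi,\ell+\ell')$. We claim that
\begin{equation}\label{eq:multiply}
m''_j=m_jm'_j,\qquad M''_j=M_jM'_j .
\end{equation}
Clearly $m''_J=m_Jm'_J$. Suppose $m''_{j+1}=m_{j+1}m'_{j+1}$. The conditional law of $x_{P_{j+1}}$ given $x_{P_j}$ under $\pi'$ has density $m_{j+1}/M_j$ relative to that under $\pi$. Hence
\[
M'_j=\E_\pi[m_{j+1}m'_{j+1}\mid x_{P_j}]/M_j=M''_j/M_j ,
\]
and then $m''_j=m_jm'_j$ by \eqref{eq:messages}. This proves \eqref{eq:multiply}. The densities \eqref{eq:psi} therefore multiply, which gives part (a) and A1.

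For the other axioms, consider the update for a single module $k$. If $w_k=0$ it is the identity, so let $w_k>0$.

\paragraph{Monotonicity.} If $\ell\ge0$, every message is at most $1$. Since $\gamma_j\le1$, the density \eqref{eq:psi} is at least $1$ wherever $\ell=0$.

\paragraph{Pooling.} Let $j$ be the level of $k$. Then $M_n=1$ for $n\ge j$, and admissibility gives $P_n\subseteq S_k$ for $n<j$. So \eqref{eq:psi} is a function of $x_{S_k}$ computed from the marginal law of $x_{S_k}$. This covers the case $i\notin S_k$.

Otherwise let $i\in P_h\setminus P_{h-1}$. For $n\ge h$, at a point whose $i$th value is merged, the loss vanishes on the whole event that fixes $x_{P_n}$. The messages of index $n$ there equal $1$, both before and after pooling. At any other point that event is unchanged by pooling. For $n<h$ the conditioning variables are unchanged. By downward induction, every message is the pooled message composed with $\tau$.

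\paragraph{Irrelevant parameters.} For a function $f$ of $x$, we have $\E_{\pi\otimes\rho}[f\mid x_P,z_P]=\E_\pi[f\mid x_P]$. So the messages do not change.

\section{The converse for one module}\label{sec:one}

By A3, the blocks outside the scope can each be pooled to a single value. It therefore suffices to treat a module with scope $V$, and we drop the index $k$.

\begin{proposition}\label{prop:one}
An update for one module with scope $V$ that satisfies A1--A4 is nested SMI.
\end{proposition}

We study the effect of a loss placed on a single point. We show that there is a set of blocks $P$ such that, apart from normalisation, this loss moves only the points that agree with it on $P$. The set $P$ becomes the first level, and we proceed by induction.

\paragraph{Notation.} Measures are nonzero, nonnegative and finitely supported, and $|\mu|$ is total mass. A value of a block is \emph{fresh} if it is used nowhere else in the construction. To \emph{duplicate} a belief with weights $(a,1-a)$ is to form its product with $a\delta_{(1,\dots,1)}+(1-a)\delta_{(2,\dots,2)}$. This gives two copies with no value in common in any block. We write $\one_x$ for the indicator of the point $x$.

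\subsection{Removing the normalising constant}

\begin{lemma}\label{lem:unnorm}
For each measure $\mu$ and loss $\ell$ there is a measure $\mu^\ell=\mu\,e^{D(\mu,\ell)}$ with these properties.
\begin{enumerate}
\item[(i)] $(c\mu)^\ell=c\mu^\ell$, $\mu^0=\mu$, $(\mu^\ell)^{\ell'}=\mu^{\ell+\ell'}$, and $\psi(\pi,\ell)=\pi^\ell/|\pi^\ell|$.
\item[(ii)] $D$ is invariant under pooling as in A3 and under products as in A4.
\item[(iii)] If $\ell\ge0$, then $|\mu^\ell|\le|\mu|$, and $D(\mu,\ell)\ge0$ wherever $\ell=0$.
\item[(iv)] $D(\mu,t\one_x)(y)=0$ if $y$ differs from $x$ in every block.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin a point $o$ that is fresh in every block and has zero loss. For $c\ge0$ let $\pi_c=(\mu+c\delta_o)/(|\mu|+c)$ and $r_c=r(\pi_c,\ell)$.

Duplicate $\pi_c$ with weights $(a,1-a)$. By A4 the density of the update on the first copy is $r_c$. By A1 we may apply the loss to the first copy and then to the second. In the first step, pool the second copy with the first copy of $o$. The density on the first copy is then $r_{c'}$, where
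\[
c'=c+\frac{1-a}{a}(|\mu|+c).
\]
In the second step the first copy can be pooled to a point, so it is multiplied by a constant. Thus $r_c\propto r_{c'}$ on the support of $\pi_c$, for every $c'>c$.

Define $D(\mu,\ell)=\log r_c-\log r_c(o)$ for any $c>0$. This does not depend on $c$, and $\psi(\pi_c,\ell)\propto\mu^\ell+c\delta_o$ for all $c\ge0$. Part (i) follows from A1, together with $\psi(\pi,0)=\pi$, which follows from A2. Part (ii) follows from A3 and A4, on pooling $\delta_o\otimes\rho$ to a single point.

For (iii), A2 gives
\[
r_c(o)=\frac{|\mu|+c}{|\mu^\ell|+c}\ge1,
\]
so $|\mu^\ell|\le|\mu|$. Where $\ell=0$ it also gives $e^{D}\ge1/r_c(o)$, and the right side tends to $1$ as $c\to\infty$. For (iv), pool $y_i$ with $o_i$ in every block.
\end{proof}

\subsection{Losses at a single point}

Fix a support point $x$. The \emph{pattern} of $y$ is $\{i:y_i=x_i\}$. Let $q_A$ be the $\mu$-mass of the points with pattern $A$. In each block we may pool all values other than $x_i$. Hence, at a point of pattern $A$,
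\[
D(\mu,t\one_x)=D_A(t,q)
\]
for a function $D_A$ defined when $q_A,q_V>0$. This function is unchanged when $q$ is rescaled.

Call $A$ \emph{responsive} if $D_A$ is not identically zero, and \emph{inert} otherwise. The empty set is inert, by (iv).

\begin{lemma}\label{lem:local}
Let $\emptyset\ne P\subseteq A$, and suppose $A\cap C$ is inert for every $C\not\supseteq P$. Then $D_A(t,q)$ depends on $q$ only through $(q_B)_{B\supseteq P}$.
\end{lemma}

\begin{proof}
Use the coordinates $u_B=\sum_{C\supseteq B}q_C$, which are all positive, and write $D_A(t,u)$. The arrays $(q_B)_{B\supseteq P}$ and $(u_B)_{B\supseteq P}$ determine each other.

Let $p_V=1$, let $p_C=0$ for $P\subseteq C\ne V$, and let $p_C>0$ be arbitrary for $C\not\supseteq P$. Put $v_B=\sum_{C\supseteq B}p_C$. Let $z^C$ be the point with value $0$ in the blocks of $C$ and a fresh value in the others, and let $\rho\propto\sum_Cp_C\delta_{z^C}$.

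On $\mu\otimes\rho$ the loss $t\one_x$ is the sum of the point losses at $(x,z^C)$ with $p_C>0$. Apply the one with $C=V$ first. Its coordinates are proportional to $uv=(u_Bv_B)_B$. If $y$ has pattern $A$, then $(y,z^V)$ has pattern $A\cap C$ relative to $(x,z^C)$. So the later steps do not move $(y,z^V)$, and by (i) and (ii)
\begin{equation}\label{eq:uv}
D_A(t,u)=D_A(t,uv).
\end{equation}

Now let $u$ and $u'$ agree for $B\supseteq P$. Set $v_B=v'_B=1$ for $B\supseteq P$, and otherwise
\[
v_B=N^{|V\setminus B|}u'_B,\qquad v'_B=N^{|V\setminus B|}u_B .
\]
Then $uv=u'v'$. M\"obius inversion gives $p_C=\sum_{B\supseteq C}(-1)^{|B\setminus C|}v_B$. For $C\supseteq P$ this is $1$ if $C=V$ and $0$ otherwise. For $C\not\supseteq P$ it is
\[
N^{|V\setminus C|}u'_C+O(N^{|V\setminus C|-1}),
\]
which is positive for large $N$. The same holds for $v'$. So \eqref{eq:uv} applies to both, and $D_A(t,u)=D_A(t,u')$.
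\end{proof}

\begin{lemma}\label{lem:unique}
There is at most one minimal responsive set.
\end{lemma}

\begin{proof}
Suppose $A$ and $A'$ are distinct minimal responsive sets. Neither equals $V$, and $A\cap A'$ is inert. By Lemma~\ref{lem:local} with $P=A$, we may write $D_A(t,\kappa)$ with $\kappa=(q_B)_{B\supseteq A}$, and similarly for $A'$. Choose $s$ and $\kappa'$ with $\lambda=\exp D_{A'}(s,\kappa')\ne1$. Let $\kappa$ be arbitrary with $\kappa_A,\kappa_V>0$, and rescale $\kappa'$ so that $\kappa'_{A'}=\kappa_A/2$.

Take points $x,x'$ that agree exactly on $A\cap A'$. Build a measure from the following points, making all unspecified values fresh:
\begin{itemize}
\item a point $z$ equal to $x$ on $A$ and to $x'$ on $A'$, with mass $\kappa_A/2$;
\item a point $y^A$ equal to $x$ on $A$, with mass $\kappa_A/2$;
\item for each $B\supsetneq A$, a point $y^B$ equal to $x$ on $B$, with mass $\kappa_B$;
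\item for each $B\supsetneq A'$, a point equal to $x'$ on $B$, with mass $\kappa'_B$.
\end{itemize}
Relative to $x$, the patterns containing $A$ have masses $\kappa$. Relative to $x'$, the patterns containing $A'$ have masses $\kappa'$. The loss $s\one_{x'}$ therefore multiplies the mass of $z$ by $\lambda$. It never moves any $y^B$ with $B\supseteq A$, because these points have the inert pattern $A\cap A'$ relative to $x'$.

Apply $t\one_x$ and $s\one_{x'}$ in both orders, and compare the masses at $y^A$. We find that $D_A(t,\kappa)$ is unchanged when $\kappa_A$ is multiplied by $(1+\lambda)/2\ne1$ and the other entries are held fixed. Since $\kappa$ was arbitrary, we can iterate this operation or its inverse, and make $\kappa_A$ as large as we like without changing $D_A(t,\kappa)$.

For $t>0$, part (iii) says that no point other than $x$ loses mass and that the total does not increase. Hence
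\[
0\le\kappa_A\bigl(e^{D_A(t,\kappa)}-1\bigr)\le\kappa_V .
\]
Letting $\kappa_A\to\infty$ gives $D_A(t,\kappa)=0$ for all $t>0$ and all $\kappa$. By (i), a loss with $t<0$ is undone by one with $t>0$, so $D_A$ vanishes there too. This contradicts the choice of $A$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:one}}

We use induction on $|V|$. Every loss is a sum of point losses. So if no set is responsive, $\psi$ is the identity, which is the case $w=0$.

Otherwise let $P\neq\emptyset$ be the unique minimal responsive set. Every set that does not contain $P$ is inert. A loss at $x$ therefore moves only the fibre $\{y:y_P=x_P\}$. By Lemma~\ref{lem:local}, the movement depends only on the restriction of $\mu$ to that fibre. Consequently,
\begin{equation}\label{eq:fibres}
\text{$\mu^\ell$ is obtained by updating each fibre of $x_P$ as if it were the whole measure.}
\end{equation}
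By relabelling, the rule is the same in every fibre.

On a unit point mass, a loss $s$ multiplies the mass by $e^{-b(s)}$. The function $b$ is additive by (i), and nonnegative for $s\ge0$ by (iii). Hence $b(s)=bs$ for a constant $b\ge0$. If $P=V$, then $\mu^\ell=\mu e^{-b\ell}$ and we are done.

Suppose then that $W=V\setminus P$ is nonempty. Regard a belief $\kappa$ with $x_P$ constant as a belief on the blocks $W$. The restriction of $\psi$ to these beliefs satisfies A1--A4. By induction it is a nested update $\Psi$ on $W$, with learning rate $w$, messages $M_j$ and influence parameters $\gamma_j$. Put
\[
\beta=w\prod_j\gamma_j,\qquad L(\kappa,\ell)=\log M_0,\qquad G(\kappa,\ell)=\log|\kappa^\ell| ,
\]
so that $\kappa^\ell=e^{G(\kappa,\ell)}\Psi(\kappa,\ell)$. We will show that
\begin{equation}\label{eq:GL}
G=\gamma L\quad\text{for some }\gamma\in[0,1].
\end{equation}

By (i),
\begin{equation}\label{eq:cocycle}
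G(\kappa,\ell+\ell')=G(\kappa,\ell)+G(\Psi(\kappa,\ell),\ell').
\end{equation}
By (ii), $G$ is invariant under pooling and products on $W$. In particular $G(\kappa,s)=-bs$ for a constant loss $s$, because $\kappa$ is the product of a point mass with $\kappa$. By (iii) and \eqref{eq:cocycle}, $G$ is nonincreasing in $\ell$.

We also use two facts that can be read off from \eqref{eq:messages}. First, $L(\kappa,\ell+s)=L(\kappa,\ell)-\beta s$. Second, suppose a belief is a mixture of parts having no value in common in any block of $W$. Then $\Psi$ updates each part separately and multiplies its weight by its own $e^L$, before normalising.

Finally, let $\kappa_0$ be uniform on two points $e,e'$ that differ in every block of $W$, and let $t>0$. The loss $t\one_e$ multiplies the mass of $e'$ by $e^{G-L}$. So (iii) gives
\begin{equation}\label{eq:lower}
G(\kappa_0,t\one_e)\ge L(\kappa_0,t\one_e)=\log\frac{1+e^{-\beta t}}2 .
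\end{equation}

\paragraph{The case $\beta=0$.} Here $L\equiv0$, and $\Psi$ leaves $\kappa_0$ fixed. Applying \eqref{eq:lower} at $e$ and then at $e'$ gives $-bt\ge0$, so $b=0$. Every loss lies between two constants, so $G\equiv0$ by monotonicity. Thus \eqref{eq:GL} holds with $\gamma=0$.

\paragraph{The case $\beta>0$.} First fix $\kappa,\ell$ with $L(\kappa,\ell)=0$. Adjoin a point $e$, fresh in the blocks of $W$ and with zero loss. For $0<p\le1$ let
\[
a(p)=G\bigl(p\kappa+(1-p)\delta_e,\ \ell\bigr).
\]
Since $L(\kappa,\ell)=0$, the update by $\ell$ leaves the weights $p$ and $1-p$ unchanged.

The function $a$ is additive. To see this, duplicate the belief defining $a(p+p')$ in the blocks of $W$, with weights in the ratio $p:p'$. Apply the loss to the two copies of $\kappa$ in turn, each time pooling everything else to one point. By \eqref{eq:cocycle},
\[
a(p+p')=a(p)+a(p')\qquad(p+p'\le1).
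\]

The function $a$ is also constant on $(0,1)$. Given $p,p'\in(0,1)$, a suitable loss $s\one_e$ changes the weight $p$ to $p'$, because $\beta>0$. Pooling the first part shows that the value of $G$ for this step is a number $g$ depending only on $p$ and $s$. Applying $\ell$ and $s\one_e$ in both orders gives $a(p)+g=g+a(p')$.

It follows that $a(1/2)=2a(1/4)=2a(1/2)$, so $a(1/2)=0$. Hence $G(\kappa,\ell)=a(1)=2a(1/2)=0$.

For a general $\ell$, take $s=-L(\kappa,\ell)/\beta$, so that $L(\kappa,\ell-s)=0$. Then
\[
G(\kappa,\ell)=G(\kappa,\ell-s)-bs=(b/\beta)\,L(\kappa,\ell).
\]
So $G=\gamma L$ with $\gamma=b/\beta\ge0$. The right side of \eqref{eq:lower} is negative, which forces $\gamma\le1$. This proves \eqref{eq:GL}.

\paragraph{Conclusion.} By \eqref{eq:psi} and \eqref{eq:GL}, on each fibre
\[
\kappa^\ell=\kappa\,e^{-w\ell}\,M_0^{\gamma-1}\prod_{j\ge1}M_j^{\gamma_j-1}.
\]
By \eqref{eq:fibres}, the same formula gives $\pi^\ell$, with all messages computed conditionally on $x_P$. After normalisation this is \eqref{eq:psi} for the chain that starts with $P$ and continues with the unions of $P$ and the sets of the chain on $W$. The influence parameter at $P$ is $\gamma$. \qed

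\section{The converse for several modules}\label{sec:many}

By Proposition~\ref{prop:one}, each $\psi_k$ is a nested update with learning rate $w_k$ and its own chain, ending at $S_k$. We must merge these chains. Modules with $w_k=0$ do nothing and are set aside.

In each chain, delete the interfaces with influence parameter $1$, and those lying below a cut. This does not change the update. Now every $\gamma_j$ is less than $1$, and only $\gamma_1$ can be zero. Let $Q_k\subsetneq S_k$ be the largest remaining interface of module $k$, with $Q_k=\emptyset$ if there is none. For $B\subseteq V$ put
\[
g_k(B)=\prod_{j:\,P_j\not\subseteq B}\gamma_j ,
\]
the product being over the interfaces of module $k$.

The values of $g_k$ on the subsets of $Q_k$ determine these interfaces and their parameters. Indeed, with $\beta_j=\prod_{n\ge j}\gamma_n$,
\[
g_k(B)=\beta_1+\sum_{j:\,P_j\subseteq B}(\beta_{j+1}-\beta_j),
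\]
and each difference $\beta_{j+1}-\beta_j$ is positive. So M\"obius inversion recovers the $P_j$ and the $\beta_j$, and hence the $\gamma_j$.

\subsection{A three-point calculation}

Let $B\not\supseteq S_k$. Consider a belief on three points $y,z,o$, where $y$ agrees with $z$ exactly on $Q_k$, the point $o$ agrees with $z$ exactly on $B$, and all other values are fresh. Give module $k$ the loss that equals $a/w_k>0$ when $x_{S_k}=z_{S_k}$ and zero otherwise. Of the three points, only $z$ is penalised.

An interface contained in $B$ does not distinguish the three points, so it contributes a constant to \eqref{eq:psi}. Any other interface groups $y$ with $z$ and separates them from $o$. Multiplying out the messages, the masses of $(y,z,o)$ are multiplied, up to a common factor, by
\begin{equation}\label{eq:three}
\bigl(F^{g_k(B)-1},\ e^{-a}F^{g_k(B)-1},\ 1\bigr),\qquad
F=\frac{\pi(y)+e^{-a}\pi(z)}{\pi(y)+\pi(z)}\in(e^{-a},1).
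\end{equation}

\begin{lemma}\label{lem:pair}
Suppose the updates of modules $k$ and $h$ commute.
\begin{enumerate}
\item[(a)] Either $S_h\subseteq Q_k$ or $Q_k\subseteq Q_h$.
\item[(b)] If $Q_k=Q_h$, the two modules have the same interfaces and influence parameters.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose both inclusions fail. Then $Q_h\not\supseteq S_k$, so \eqref{eq:three} applies to $k$ with $B=Q_h$. Moreover $g_k(Q_h)<1$, because the interface $Q_k$ is not contained in $Q_h$. Since $Q_k\not\supseteq S_h$, the formula also applies to $h$ on the same three points, with $B=Q_k$ and the roles of $y$ and $o$ exchanged.

Consider the odds $z:o$. Module $h$ multiplies them by $e^{-a}$, whatever the current belief. Module $k$ multiplies them by $e^{-a}F^{g_k(Q_h)-1}$, a strictly monotone function of the current odds $z:y$. But module $h$ multiplies the odds $z:y$ by
\[
e^{-a}\tilde F^{\,g_h(Q_k)-1}\le e^{-a}/\tilde F<1,
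\]
where $\tilde F\in(e^{-a},1)$ is its own value of $F$. The two orders of updating therefore give different odds $z:o$, a contradiction.

(b) Let $B\subsetneq Q_k$. Then \eqref{eq:three} applies to both modules with the same roles. Each multiplies the odds $z:y$ by $e^{-a}$. Module $k$ multiplies the odds $\{y,z\}:o$ by $F^{g_k(B)}$, and similarly for $h$. Let $f(a)=\log F$ at the initial belief. Then $\log F=f(2a)-f(a)$ at the second update. Equating the two orders gives
\[
\bigl(g_k(B)-g_h(B)\bigr)\bigl(2f(a)-f(2a)\bigr)=0 .
\]
The function $f$ is strictly convex with $f(0)=0$, so $g_k(B)=g_h(B)$. Both functions equal $1$ at $B=Q_k$, so they agree on all subsets of $Q_k$.
\end{proof}

\subsection{Merging the chains}

We prove by induction on $|V|$ that commuting nested updates are all given by one admissible chain, with their learning rates unchanged. This completes the proof of Theorem~\ref{thm:main}(b).

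Choose $k$ with $|Q_k|$ maximal and put $P=Q_k\subsetneq V$. If $P$ is empty, no module has an interface and $J=1$ works.

Otherwise, by Lemma~\ref{lem:pair}(a), each module $h$ has either $S_h\subseteq P$ or $Q_h=P$. Call these modules \emph{inner} and \emph{outer} respectively. By Lemma~\ref{lem:pair}(b), all outer modules have the same interfaces and parameters. Let $\gamma$ be their parameter at $P$.

On losses that depend only on $x_P$, module $k$ acts as a nested update with scope $P$, learning rate $\gamma w_k$, and its own chain truncated at $P$. This update commutes with the inner modules. By induction, it and the inner modules are given by one admissible chain ending at $P$. Add $V$ to this chain, and give the interface $P$ the parameter $\gamma$.

The inner modules are unaffected by the new level. An outer module $h$ reweights the conditional law given $x_P$ by $e^{-w_h\ell}$. It updates the marginal of $x_P$ by passing the message $\E[e^{-w_h\ell}\mid x_P]^\gamma$ down the truncated chain. If $\gamma=0$, this message is $1$ and has no effect in either chain. If $\gamma>0$, it equals $e^{-\gamma w_k\ell'}$ for some loss $\ell'(x_P)$, so the truncated chain and the common chain treat it identically. The outer modules are therefore also given by the new chain. Their scopes contain $P$, so the chain is admissible. \qed

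\section{Proofs of the corollaries}\label{sec:cors}

\begin{proof}[Proof of Corollary~\ref{cor:cuts}]
Module $k$ is a nested update with $w_k=1$ and $Q_k=C_k$. If A1 holds, apply Lemma~\ref{lem:pair}(a) in both directions. Unless $S_h\subseteq C_k$ or $S_k\subseteq C_h$, it gives $C_k\subseteq C_h\subseteq C_k$.

Conversely, under the stated condition the sets $C_k$ are totally ordered by inclusion, and $S_k\subseteq C_h$ whenever $C_k\subsetneq C_h$. Use the distinct nonempty $C_k$ as interfaces, with all influence parameters $0$ and all learning rates $1$. The level of module $k$ is then the one immediately above $C_k$, so \eqref{eq:psi} is its cut update. Now apply Theorem~\ref{thm:main}(a).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:borel}]
We first show that nested SMI is consistent along every sequence of partitions of the stated kind. View the messages for $(\pi_n,\ell_n)$ as functions of $x$. They are obtained from \eqref{eq:messages} by conditioning on the stage-$n$ cells of the blocks in $P_j$. They are bounded away from $0$ and $\infty$, uniformly in $n$.

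If $f_n\to f$ in $L^1(\pi)$ and $\mathcal G_n\uparrow\mathcal G$, then $\E[f_n\mid\mathcal G_n]\to\E[f\mid\mathcal G]$ in $L^1(\pi)$, by contractivity and martingale convergence. Starting from $\ell_n\to\ell$, downward induction shows that all the messages converge in $L^1(\pi)$. Hence so do the densities \eqref{eq:psi}. Together with Theorem~\ref{thm:main}(b), this proves the ``only if'' part.

Conversely, a scheme satisfying A1--A4 agrees with some admissible nested update $\Psi$ on finite spaces. If it is also consistent under discretisation, then $\psi_k(\pi,\ell)$ agrees with the corresponding $\Psi$-update on every product of cells. Together with the empty set, these products are closed under intersection and generate the Borel sets. So the two measures are equal.
\end{proof}

\end{document}
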